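\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ANN}{r\text{-}\mathsf{ANNS}^{\gamma}_{d,n}}
\newcommand{\ANNS}{\mathsf{ANNS}^{\gamma}_{d,n}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Approximate near neighbor search without adaptivity:\\ the optimal hashing tradeoff in one round}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Data-dependent hashing solves approximate near neighbor search polynomially faster than locality-sensitive hashing (LSH). Its known constructions are adaptive: the query must read information about the database before it knows where to look. We show that this adaptivity is unnecessary. For approximation ratio $\gamma$ in Hamming space and any $\rho_q,\rho_u\ge 0$ with
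\[
\gamma\sqrt{\rho_q}+(\gamma-1)\sqrt{\rho_u}\ge\sqrt{2\gamma-1},
\]
we give a data structure for worst-case databases with $n^{1+\rho_u+o(1)}$ cells, each holding one point. A query reads $n^{\rho_q+o(1)}$ cells in \emph{one round}, at addresses determined by the query and public coins alone. This is the entire optimal tradeoff of Andoni, Laarhoven, Razenshteyn and Waingarten. The same holds in $\ell_p$ for $p\le 2$, and the query and preprocessing times have the same exponents as the number of probes and the table size.

At one end of the tradeoff, a \emph{constant} number of probes suffices with a table of size $n^{(\gamma/(\gamma-1))^2+\delta}$, for any constant $\delta>0$. We also prove a matching lower bound on the whole tradeoff for one-round schemes that decode their answer from one of the probed cells, under arbitrary preprocessing. The construction uses no clustering. It is a multiplicative weights process, analyzed through a quadratic identity in two real variables.
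\end{abstract}

\section{Introduction}

In approximate near neighbor search, a database $B$ of $n$ points is preprocessed into a table. Given a query $x$ within distance $r$ of some database point, we must find a database point within distance $\gamma r$ of $x$. The basic setting is the Hamming space $\{0,1\}^d$ with a constant ratio $\gamma>1$. The central question is which query times $n^{\rho_q}$ are possible with space $n^{1+\rho_u}$.

Locality-sensitive hashing~\cite{IM98} achieves $\rho_q=\rho_u=1/\gamma$, and no LSH family does better~\cite{OWZ14}. Work on multi-probe hashing and filters~\cite{Pan06,Kap15,Laa15,Chr17,ALRW17} extended this point to the curve
\begin{equation}\label{eq:old}
(\gamma+1)\sqrt{\rho_q}+(\gamma-1)\sqrt{\rho_u}\ge 2\sqrt{\gamma}.
\end{equation}
These schemes are \emph{non-adaptive}. The hash functions are drawn without looking at the database, so a query can name all of its buckets at once.

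Data-dependent hashing~\cite{AINR14,AR15} broke the LSH barrier and reached the exponent $1/(2\gamma-1)$. It led to the following tradeoff, which is optimal in natural models of hashing~\cite{AR16,ALRW17}.

\begin{theorem}[Andoni, Laarhoven, Razenshteyn and Waingarten~\cite{ALRW17}]\label{thm:alrw}
Let $d=n^{o(1)}$. Approximate near neighbor search in $\{0,1\}^d$ can be solved with space $n^{1+\rho_u+o(1)}$ and query time $n^{\rho_q+o(1)}$ whenever
\begin{equation}\label{eq:curve}
\gamma\sqrt{\rho_q}+(\gamma-1)\sqrt{\rho_u}\ge\sqrt{2\gamma-1}.
\end{equation}
\end{theorem}

The data structure behind this theorem repeatedly extracts dense clusters from the database and hashes each cluster around its own center. A query has to read a center before it can evaluate the next hash function.

Liu, Pan and Yin~\cite{LPY16} cited the contrast between the two kinds of hashing as evidence that adaptivity buys efficiency, and asked for the tradeoff between rounds and probes. Building on Chakrabarti and Regev~\cite{CR10}, they showed that approximate \emph{nearest} neighbor search in a constant number $k$ of rounds takes $\Theta((\log d)^{1/k})$ probes, if the table may have any polynomial size. There the rounds are spent on finding the distance to the nearest neighbor. This leaves open the question raised by their motivating example: is adaptivity needed to get from~\eqref{eq:old} to~\eqref{eq:curve}?

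\paragraph{Our results.}
We show that it is not. As with LSH, our schemes use public coins that are independent of the database.

\begin{theorem}\label{thm:main-informal}
Whenever~\eqref{eq:curve} holds, approximate near neighbor search in $\{0,1\}^d$ can be solved by one round of $n^{\rho_q+o(1)}$ probes to a table of $n^{1+\rho_u+o(1)}$ cells, each holding one point. The query time is $dn^{\rho_q+o(1)}$ and the preprocessing time is $dn^{1+\rho_u+o(1)}$. The same holds for approximation $c$ in $\ell_p^d$, $0<p\le 2$, with $\gamma=c^p$.
\end{theorem}

The $n^{o(1)}$ factors are $\exp(O((\log n)^{21/22}))$. In Euclidean space the balanced exponent is $1/(2c^2-1)$. So the hash functions of the query need not depend on the data at all. It is enough that the \emph{contents of the buckets} do, and this is also why the LSH lower bound does not apply. The theorem improves the non-adaptive tradeoff everywhere along the curve:

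\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
one round & by~\eqref{eq:old} & Theorem~\ref{thm:main-informal} & for $\gamma=2$\\ \hline
$1+\rho_u$ when $\rho_q=0$ & $(\gamma+1)^2/(\gamma-1)^2$ & $\gamma^2/(\gamma-1)^2$ & $9\to 4$\\
$\rho_q=\rho_u$ & $1/\gamma$ & $1/(2\gamma-1)$ & $1/2\to1/3$\\
$\rho_q$ when $\rho_u=0$ & $4\gamma/(\gamma+1)^2$ & $(2\gamma-1)/\gamma^2$ & $8/9\to 3/4$
\end{tabular}
\end{center}

When $\rho_q=0$, the $n^{o(1)}$ probes of Theorem~\ref{thm:alrw} can be replaced by a constant number. This brings the data-dependent space exponent into the regime studied in~\cite{LPY16}.

\begin{theorem}\label{thm:constant}
Let $\gamma>1$, $\delta>0$ and $k\ge1$ be constants, and let $d\le n$. With $O(n^{(\gamma/(\gamma-1))^2+\delta})$ cells of $d$ bits:
\begin{enumerate}
\item approximate near neighbor search takes $O(1)$ probes in one round;
\item a single probe solves it with probability $\Omega(1)$;
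\item approximate nearest neighbor search takes $O((\log d)^{1/k})$ probes in $k$ rounds.
\end{enumerate}
\end{theorem}

The hidden constants depend on $\gamma,\delta,k$. The number of probes in part 3 is optimal for $(\log n)^{1.01}\le d\le 2^{\sqrt{\log n}}$, by~\cite{LPY16}.

Call a one-round scheme \emph{separable} if each probed cell, together with the query, proposes a candidate, and the output is one of the candidates. Our one-round schemes are separable, and so is every one-probe scheme.

\begin{theorem}\label{thm:lower-informal}
Let $d=\omega(\log n)$ and let the word size be $n^{o(1)}$. If~\eqref{eq:curve} fails, then a separable scheme with $n^{1+\rho_u}$ cells and $n^{\rho_q}$ probes has success probability $n^{-\Omega(1)}$.
\end{theorem}

For $\omega(\log n)\le d\le n^{o(1)}$, the bounds match in two senses:
\begin{itemize}
\item Inequality~\eqref{eq:curve} is the exact tradeoff for separable schemes on worst-case databases.
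\item In the unrestricted public-coin cell-probe model, the optimal space exponent for one probe and positive constant success probability is exactly $(\gamma/(\gamma-1))^2$.
\end{itemize}
We do not claim optimality among all data structures. For instance, function inversion improves on hashing at near-linear space~\cite{McC24,DGYZ26}, using adaptive queries.

\paragraph{Technique.}
The query turns itself into a string of very noisy bits, each slightly biased by a random feature of $x$. Prefixes of such strings are the addresses. Probing noisy versions of the query goes back to Panigrahy~\cite{Pan06}, and generating addresses block by block resembles the product codes of~\cite{BDGL16}.

The new part is on the side of the table. The preprocessing tries to \emph{predict} the string. It keeps weights on the database, predicts each bit from the weighted mean of the points, and updates the weights multiplicatively. It stores the strings that it predicts well. The space needed to serve a query is then exponential in the accumulated prediction error. We design the update so that, as long as the weighted database is far from $x$ on average, every unit of error raises the logarithm of the near neighbor's weight by $(1-1/\gamma)^2$ units. This weight starts at $1/n$ and cannot exceed $1$, which gives the space exponent $(\gamma/(\gamma-1))^2$. The weighted mean plays the role of the cluster centers of~\cite{AR15}, but the query never has to learn it.

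The linear part of our update is a discrete form of Eldan's stochastic localization~\cite{Eld13,CE22}, whose relation to noisy observations is explained in~\cite{EM22}. We add a quadratic term that favors points near the mean. This term turns the analysis into an identity, valid for every database and query.

For the rest of the curve the query probes many strings, and the analysis may steer towards a favorable one. Each setting of the update controls one linear combination of the two exponents. We control both at once by Blackwell's approachability argument~\cite{Bla56}. The Poisson matching lemma of Li and Anantharam~\cite{LA21} converts likelihood ratios into numbers of cells and probes.

The lower bound adapts the hypercontractive arguments of~\cite{PTW08,PTW10,ALRW17}. In~\cite{ALRW17} they give~\eqref{eq:curve} when buckets are filled by a data-independent rule, and give the one-probe bound for success probability $2/3$. We need a version that allows arbitrary cell contents and small success probability.

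\section{Preliminaries}

\paragraph{Approximate near neighbor search.}
We write $\dist(x,z)$ either for the Hamming distance on $\{0,1\}^d$, or for $\|x-z\|_p^p$ on $\mathbb R^d$ with $0<p\le2$. In the problem $\ANN$, the database $B$ has $n$ points, and the query $x$ is promised to satisfy $\dist(x,y)\le r$ for some $y\in B$. Here $r>0$ is real. A \emph{correct answer} is any $z\in B$ with $\dist(x,z)\le\gamma r$. In the nearest neighbor problem $\ANNS$ there is no promise, and $z\in B$ must satisfy $\dist(x,z)\le\gamma\min_{y\in B}\dist(x,y)$.

\paragraph{Cell-probe model with limited adaptivity.}
We use the model of~\cite{LPY16}. A table has $s$ cells of $w$ bits. In a $k$-round scheme, the addresses of each round depend on the query and on the cells read in earlier rounds. In our upper bounds a cell holds one point, so $w=d$ in Hamming space. Unless stated otherwise, a scheme must succeed with probability at least $2/3$ for every fixed database and query.

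\paragraph{Public coins.}
All our schemes are public-coin: the table and the query algorithm share random coins that are independent of $B$ and $x$. The generic conversion to private coins in~\cite{LPY16} costs a factor $O(dn)$ in space, and we do not apply it. Running times count real arithmetic, elementary functions, and samples from standard one-dimensional distributions at unit cost.

\paragraph{Random features.}
The next lemma is standard; it uses stable projections~\cite{DIIM04} and random Fourier features~\cite{RR07}.

\begin{lemma}\label{lem:features}
For $r,\eps>0$ there is a random function $f$ with values in $[-1,1]$, which can be sampled and evaluated in time $O(d)$, such that
\[
D(x,z):=\E\,(f(x)-f(z))^2=1-e^{-\eps\,\dist(x,z)/r}.
\]
\end{lemma}
\begin{proof}
Hamming distance is a case of $p=1$. Let $\omega$ have independent symmetric $p$-stable coordinates, scaled so that $\E\cos\langle\omega,x\rangle=e^{-\eps\|x\|_p^p/r}$. Let $f(x)=\cos(\langle\omega,x\rangle+\phi)$ with $\phi$ uniform in $[0,2\pi)$. Then $\E f(x)f(z)=\frac12\E\cos\langle\omega,x-z\rangle$ for all $x,z$.
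\end{proof}

\paragraph{Ranks.}
Give each element $u$ of a finite set an independent exponential variable $E_u$ of mean $1$. For a distribution $P$ of full support, let $\rank_P(u)$ be the position of $u$ when the set is sorted by increasing $E_u/P(u)$. We use the following discrete form of the Poisson matching lemma.

\begin{lemma}[Li and Anantharam~\cite{LA21}]\label{lem:rank}
Let $P$ and $R$ have full support, and let $U$ be the element with $\rank_R(U)=1$. Then $U$ has distribution $R$, and $\E[\rank_P(U)\mid U]\le 1+R(U)/P(U)$.
\end{lemma}
\begin{proof}
The variables $E_u/R(u)$ are independent exponentials with rates $R(u)$. So $U$ has distribution $R$, and their minimum $m$ has mean $1$ and is independent of $U$. Given $U=u$ and $m$, every other $E_{u'}$ is $mR(u')$ plus a fresh exponential variable. Hence $u'$ precedes $u$ in the order of $P$ with probability at most $mP(u')R(u)/P(u)$. Sum over $u'$ and average over $m$.
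\end{proof}

\section{Approximate near neighbor search in one round}

\begin{theorem}[Theorem~\ref{thm:main-informal}, restated]\label{thm:main}
Fix $\gamma>1$ and $\rho_q,\rho_u\ge0$ satisfying~\eqref{eq:curve}. There is $\eps_0>0$ such that, whenever $(\ln n)^{-1/22}\le\eps\le\eps_0$, the problem $\ANN$ has a one-round scheme with $n^{1+\rho_u+O(\eps)}$ cells and $n^{\rho_q+O(\eps)}$ probes. Each cell holds a database point. The query time is $dn^{\rho_q+O(\eps)}$ and the preprocessing time is $dn^{1+\rho_u+O(\eps)}$. If $\rho_q=0$, the number of probes is $O(\eps^{-16})$.
\end{theorem}

Theorem~\ref{thm:main-informal} is the case $\eps=(\ln n)^{-1/22}$. In the proof, hidden constants depend only on $\gamma,\rho_q,\rho_u$, and $\eps_0$ is sufficiently small in terms of these. We describe a \emph{basic scheme} that succeeds with probability $\Omega(\eps)$. The full scheme runs $O(1/\eps)$ independent copies in parallel and returns the closest point seen.

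\subsection{The scheme}

\paragraph{Setup.}
Let $\gamma_0=\gamma-3\gamma^2\eps$ and $\alpha=1-1/\gamma_0$. Since $\tau-\tau^2/2\le 1-e^{-\tau}\le \tau$ for $\tau\ge0$, the features of Lemma~\ref{lem:features} satisfy
\begin{equation}\label{eq:gap}
\dist(x,z)\le r\ \Rightarrow\ D(x,z)\le\eps,\qquad
\dist(x,z)>\gamma r\ \Rightarrow\ D(x,z)\ge\gamma_0\eps+2\eps^2.
\end{equation}
Let $\rho$ be the least number with $\rho\ge\rho_u$ and
\begin{equation}\label{eq:alpha}
\sqrt{\rho_q}+\alpha\sqrt{\rho}\ge\sqrt{1-\alpha^2}.
\end{equation}
Inequality~\eqref{eq:curve} is~\eqref{eq:alpha} with $1-1/\gamma$ in place of $\alpha$ and $\rho_u$ in place of $\rho$. Hence $\rho=\rho_u+O(\eps)$.

Addresses will come from strings of up to $K$ blocks, with $L$ bits in each block, where
\[
\eta=\eps^5,\qquad K=\lceil\eps^{-15}\rceil,\qquad L=\lceil\eps\ln n\rceil,\qquad \ell=\eta^2L.
\]
Here $\eta$ is the scale of the bias of a bit. Since $L\ge\eps^{-21}$, we have
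\begin{equation}\label{eq:params}
K\eta\ell=O(\eps\ln n),\quad \sqrt K\,\ell=O(\eps\ln n),\quad K\eps^3\ell\ge\frac{\ln n}{\eps},\quad \eta^4L\ge\frac1\eps,\quad \ln K=O(\eta\ell).
\end{equation}
Moreover $2^L$, $(K+1)^K$ and $(L+1)^K$ are all $n^{O(\eps)}$.

A \emph{schedule} is a sequence $\Lambda=(\lambda_1,\dots,\lambda_K)$ with entries in $\{\eps+(1-\eps)i/K: i=0,\dots,K\}$. Let
\[
S=n^{1+\rho+c_0\eps},\qquad T=n^{\rho_q+c_0\eps},
\]
for a sufficiently large constant $c_0$. If $\rho_q=0$, we instead set $T=1$ and use only the schedule $(1,\dots,1)$.

For each block $j\in[K]$, the public coins contain $L$ features $f_{j,1},\dots,f_{j,L}$ and an exponential variable for each string in $\{\pm1\}^L$, all independent. Ranks in block $j$ always refer to the exponential variables of that block.

A query $x$ defines, for each block, the distribution
\[
Q_j(u)=\prod_{i=1}^L\frac{1+\eta f_{j,i}(x)u_i}{2},\qquad u\in\{\pm1\}^L.
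\]
The table uses the following process to predict these bits.

\begin{definition}[prediction step]\label{def:step}
For $\lambda\in[0,1]$ let
\[
\kappa=\lambda\alpha+\frac{1-\lambda}{\alpha},\qquad \beta=\frac{\kappa\lambda}{2\gamma_0}.
\]
Given a distribution $\mu$ on $B$ and a feature $f$, let
\[
o=\sum_z\mu(z)f(z),\qquad a_z=f(z)-o,\qquad V=\sum_z\mu(z)a_z^2.
\]
The predicted mean of the next bit is $\eta o$. If that bit is $u\in\{\pm1\}$, the new distribution is
\begin{equation}\label{eq:update}
\mu'(z)=\mu(z)\Big(1+\eta\kappa a_z(u-\eta o)+\eta^2\beta(V-a_z^2)\Big).
\end{equation}
\end{definition}

The factor in~\eqref{eq:update} is $1+O(\eta)$ and has mean $1$ under $\mu$. So $\mu'$ is a distribution with the same support.

\paragraph{Table construction.}
For each schedule $\Lambda$ we build a tree of depth at most $K$. A node $v$ of depth $j$ is a string of $j$ blocks and has a \emph{cost} $C(v)$. Some nodes are \emph{live}, and these carry a distribution $\mu_v$ on $B$. The root is live, with cost $1$ and the uniform distribution.

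A live node $v$ of depth $j-1<K$ has a child $vu$ for every $u\in\{\pm1\}^L$. Starting from $\mu_0=\mu_v$, run $L$ prediction steps with parameter $\lambda_j$, features $f_{j,1},\dots,f_{j,L}$ and bits $u_1,\dots,u_L$. Step $i$ computes a value $o_i$ and turns $\mu_{i-1}$ into $\mu_i$. As $o_i$ depends on $u$ only through $u_1,\dots,u_{i-1}$, the formula
\[
P_v(u)=\prod_{i=1}^L\frac{1+\eta o_iu_i}{2}
\]
defines a distribution on $\{\pm1\}^L$. For each child we do the following.
\begin{enumerate}
\item Set $C(vu)=C(v)\cdot\rank_{P_v}(u)$.
\item Draw the \emph{representative} of $vu$ from $\bar\mu=\frac1L\sum_{i=1}^L\mu_{i-1}$, using fresh randomness.
\item Delete from $\mu_L$ all points of weight less than $C(vu)/S$. If any point remains, $vu$ is live, and $\mu_{vu}$ is the remainder, renormalized.
\end{enumerate}

The reciprocals of the ranks $1,\dots,2^L$ sum to at most $L+1$. Hence $\sum_v1/C(v)\le(L+1)^j$ over the nodes of depth $j$. A live node has between $1$ and $S/C(v)$ points in its support. So the supports of the live nodes of depth less than $K$ have total size at most $KS(L+1)^K$. All the trees together therefore have at most
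\[
N=\left\lceil (K+1)^K\,2^L\,KS(L+1)^K\right\rceil=n^{1+\rho_u+O(\eps)}
\]
non-root nodes. Once the features have been evaluated on $B$, expanding a node takes time $O(L2^L)$ per point of its support.

The table has $2N$ cells. A public universal hash function $\mathsf{addr}$, independent of all other coins, maps pairs $(\Lambda,v)$ to cells. We write the representative of each non-root node $v$ of each tree $\Lambda$ into the cell $\mathsf{addr}(\Lambda,v)$, overwriting on collisions. Unused cells hold an arbitrary database point. The trees and weights are then discarded. The total time is $dn^{1+\rho_u+O(\eps)}$.

\paragraph{Cell-probing algorithm.}
The query algorithm is Algorithm~\ref{alg:query}. Its addresses do not depend on the database.

\begin{algorithm}[ht]
\caption{One-round cell-probing algorithm for $\ANN$}\label{alg:query}
\begin{algorithmic}
\State for each $j\in[K]$, sort $\{\pm1\}^L$ by $\rank_{Q_j}$;
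\State list all strings $v=(u^1,\dots,u^j)$ with $1\le j\le K$ and $\prod_{i\le j}\rank_{Q_i}(u^i)\le T$;
\State read in parallel the cells $\mathsf{addr}(\Lambda,v)$, for all listed $v$ and all schedules $\Lambda$;
\State \Return the point closest to $x$ among those read.
\end{algorithmic}
\end{algorithm}

By the same sum of reciprocals, the list has at most $KT(L+1)^K$ strings, and depth-first search generates it. This gives $n^{\rho_q+O(\eps)}$ probes and time $dn^{\rho_q+O(\eps)}$. If $\rho_q=0$, the basic scheme makes $K$ probes, and the full scheme makes $O(\eps^{-16})$.

\subsection{Analysis}

Fix a query $x$ and a point $y\in B$ with $\dist(x,y)\le r$. For a prediction step with $\mu(y)>0$, write $a=f(y)-o$ and $b=f(x)-o$, and define
\begin{align*}
\xi&=\lambda b+(1-\lambda)\frac a\alpha,\qquad\quad
h=\alpha\kappa\Big(\lambda b^2+(1-\lambda)\frac{a^2}{\alpha^2}\Big),\\
g&=\sum_z\mu(z)(f(z)-f(x))^2-\gamma_0(f(y)-f(x))^2 .
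\end{align*}
All of these are $O(1)$, and $h\ge0$. We will follow a string whose next bit has mean $\eta(o+\xi)$. This differs from the table's prediction by $\eta\xi$, which costs space. It differs from the query's mean by $\eta(\xi-b)$, which costs probes. The next lemma pays for both with the growth of $\mu(y)$.

\begin{lemma}[one step]\label{lem:step}
If the bit $u$ has mean $\eta(o+\xi)$, then
\begin{equation}\label{eq:gain}
\E_u\ln\frac{\mu'(y)}{\mu(y)}=\eta^2\Big(\frac h2+\beta g\Big)+O(\eta^3).
\end{equation}
Moreover,
\begin{equation}\label{eq:halfplane}
\lambda\big((\xi-b)^2-\rho_qh\big)+(1-\lambda)\big(\xi^2-(1+\rho)h\big)\le0.
\end{equation}
\end{lemma}
\begin{proof}
Expanding the logarithm of the factor in~\eqref{eq:update}, the left side of~\eqref{eq:gain} is
\[
\frac{\eta^2}{2}\Big(2\kappa a\xi-\kappa^2a^2+2\beta(V-a^2)\Big)+O(\eta^3).
\]
We have $g=V+b^2-\gamma_0(a-b)^2$ and $\gamma_0-1=\gamma_0\alpha$, so $V-a^2=g+\gamma_0(\alpha a^2+\alpha b^2-2ab)$. Since $2\beta\gamma_0=\kappa\lambda$, the expression in parentheses is $2\beta g$ plus
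\[
\kappa\Big(2\lambda ab+\frac{2(1-\lambda)}{\alpha}a^2-\Big(\lambda\alpha+\frac{1-\lambda}\alpha\Big)a^2+\lambda(\alpha a^2+\alpha b^2-2ab)\Big)
=\kappa\Big(\frac{1-\lambda}{\alpha}a^2+\lambda\alpha b^2\Big)=h.
\]
This proves~\eqref{eq:gain}.

For~\eqref{eq:halfplane}, let $W=\lambda b^2+(1-\lambda)a^2/\alpha^2$, so that $h=\alpha\kappa W$. Then
\[
\lambda(\xi-b)^2+(1-\lambda)\xi^2=(1-\lambda)\Big(\lambda(1-\lambda)\big(\tfrac a\alpha-b\big)^2+\xi^2\Big)=(1-\lambda)W.
\]
It remains to show that $1-\lambda\le\alpha\kappa\,(\lambda\rho_q+(1-\lambda)(1+\rho))$. Note that $\alpha\kappa=(1-\lambda)+\lambda\alpha^2$. By Cauchy--Schwarz and~\eqref{eq:alpha},
\[
\alpha\kappa\,\big(\lambda\rho_q+(1-\lambda)\rho\big)\ge\lambda(1-\lambda)\big(\sqrt{\rho_q}+\alpha\sqrt\rho\big)^2\ge\lambda(1-\lambda)(1-\alpha^2)=(1-\lambda)(1-\alpha\kappa).
\]
Add $(1-\lambda)\alpha\kappa$ to both sides.
\end{proof}

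\paragraph{The guided walk.}
We now define a random walk from the root, which is used only in the analysis. It chooses its schedule as it goes. This makes sense because the first $j$ levels of a tree, with their costs and weights, depend on the schedule only through $\lambda_1,\dots,\lambda_j$.

Suppose the walk is at a live node $v$ of depth $j-1<K$ with $\mu_v(y)>0$. It first chooses $\lambda_j$ by the rule below. Let
\[
R(u)=\prod_{i=1}^L\frac{1+\eta(o_i+\xi_i)u_i}{2},
\]
where $o_i,\xi_i$ are the values in the $i$-th prediction step along $u$. The walk moves to the child $vU$ with $\rank_R(U)=1$. Summing over all steps in its first $j$ blocks, put
\[
I^Q_j=\frac{\eta^2}2\sum(\xi-b)^2,\qquad I^P_j=\frac{\eta^2}2\sum\xi^2,\qquad H_j=\frac{\eta^2}2\sum h .
\]
Each of these grows by $O(\ell)$ per block. Define a vector in $\mathbb R^2$ by
\[
Y_j=\Big(I^Q_j-\rho_qH_j,\ \ \eps\big(I^Q_j-\rho_qH_j\big)+(1-\eps)\big(I^P_j-(1+\rho)H_j\big)\Big),
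\]
and let $Y_j^+$ be its coordinatewise positive part. The rule is $\lambda_j=\eps+(1-\eps)\theta$, where $\theta=1$ if $Y^+_{j-1}=0$. Otherwise $\theta$ is a multiple of $1/K$ nearest to the first coordinate of $Y^+_{j-1}/\|Y^+_{j-1}\|_1$.

\begin{lemma}[steering]\label{lem:steer}
After every block $j$ of the walk,
\[
I^Q_j\le\rho_qH_j+O(\eps\ln n),\qquad I^P_j\le(1+\rho+O(\eps))H_j+O(\eps\ln n).
\]
If $\rho_q=0$, then $\lambda_j=1$ and $R=Q_j$ in every block.
\end{lemma}
\begin{proof}
Let $Z=Y_j-Y_{j-1}$, so $\|Z\|_2=O(\ell)$. Summing~\eqref{eq:halfplane} over block $j$ gives $\langle(\theta,1-\theta),Z\rangle\le0$. By the choice of $\theta$, and since $\|Y_{j-1}\|_1=O(K\ell)$,
\[
\langle Y_{j-1}^+,Z\rangle\le\|Y_{j-1}^+\|_1\cdot O(\ell/K)=O(\ell^2).
\]
Therefore $\|Y_j^+\|_2^2\le\|Y_{j-1}^++Z\|_2^2\le\|Y_{j-1}^+\|_2^2+O(\ell^2)$. It follows that $\|Y_j^+\|_2=O(\sqrt K\ell)=O(\eps\ln n)$. The first coordinate gives the first bound. The second coordinate, with $I^Q_j\ge0$, gives the second.

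If $\rho_q=0$, then~\eqref{eq:alpha} says $(1+\rho)\alpha^2\ge1$. A step with $\lambda=1$ has $\xi=b$ and $h=\alpha^2b^2$, so it increases neither coordinate of $Y$. By induction $Y^+$ stays zero and every $\lambda_j$ is $1$. Then $o+\xi=f(x)$ in every step, so $R=Q_j$.
\end{proof}

For block $j$ of the walk, let $\mu_0,\dots,\mu_L$ and $\bar\mu$ be the distributions computed for the child $vU$, and put
\[
\bar D_j=\sum_z\bar\mu(z)D(x,z).
\]

\begin{lemma}[one block]\label{lem:block}
There is a constant $c_1$ with the following property. Conditioned on the features and exponential variables of all earlier blocks, with probability at least $1-1/(2K)$ block $j$ satisfies
\begin{align}
\ln\rank_{Q_j}(U)&\le I^Q_j-I^Q_{j-1}+c_1\eta\ell,\label{eq:tQ}\\
\ln\rank_{P_v}(U)&\le I^P_j-I^P_{j-1}+c_1\eta\ell,\label{eq:tP}\\
\ln\frac{\mu_L(y)}{\mu_0(y)}&\ge H_j-H_{j-1}+\beta\ell(\bar D_j-\gamma_0\eps)-c_1\eta\ell.\label{eq:tH}
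\end{align}
\end{lemma}
\begin{proof}
The conditioning fixes $v$, $\mu_v$ and $\lambda_j$. By Lemma~\ref{lem:rank}, given the features of block $j$, the string $U$ has distribution $R$. The $i$-th factor of $R$ involves only the first $i$ features. So the features and $U$ have the same joint distribution as if we drew $f_{j,1},U_1,f_{j,2},U_2,\dots$ in this order, with each feature independent of everything before it, and with $U_i$ of conditional mean $\eta(o_i+\xi_i)$.

For $m,m'=O(1)$ and a bit $u$ of mean $\eta m$, Taylor expansion gives
\[
\E\ln\frac{1+\eta mu}{1+\eta m'u}=\frac{\eta^2}2(m-m')^2+O(\eta^3).
\]
Each of $\ln\frac{R(U)}{Q_j(U)}$, $\ln\frac{R(U)}{P_v(U)}$ and $\ln\frac{\mu_L(y)}{\mu_0(y)}$ is a sum of $L$ terms of size $O(\eta)$. Condition the $i$-th term on everything drawn before $U_i$. By the last display and~\eqref{eq:gain}, these conditional means sum respectively to
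\[
I^Q_j-I^Q_{j-1},\qquad I^P_j-I^P_{j-1},\qquad H_j-H_{j-1}+\eta^2\beta\sum_{i=1}^Lg_i,
\]
up to an error $O(\eta^3L)=O(\eta\ell)$. By Azuma's inequality, each of the three sums is within $\eta^3L$ of the sum of its conditional means, except with probability $2e^{-\Omega(\eta^4L)}$.

Next condition $g_i$ on everything drawn before $f_{j,i}$. Its mean is $\sum_z\mu_{i-1}(z)D(x,z)-\gamma_0D(x,y)$, and $D(x,y)\le\eps$. By Azuma's inequality again, $\sum_ig_i\ge L(\bar D_j-\gamma_0\eps)-\eta L$, except with probability $e^{-\Omega(\eta^2L)}$. This gives~\eqref{eq:tH}.

Finally, let $P$ be $Q_j$ or $P_v$. By Lemma~\ref{lem:rank} and Markov's inequality, except with probability $1/(8K)$,
\[
\ln\rank_P(U)\le\ln(16K)+\max\Big\{0,\ln\frac{R(U)}{P(U)}\Big\}.
\]
The increments of $I^Q$ and $I^P$ are nonnegative and $\ln(16K)=O(\eta\ell)$, so~\eqref{eq:tQ} and~\eqref{eq:tP} follow. By~\eqref{eq:params}, the total failure probability is at most $1/(4K)+7e^{-\Omega(1/\eps)}\le1/(2K)$.
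\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The resource bounds were proved above, so only the success probability remains. Call block $j$ \emph{typical} if it satisfies \eqref{eq:tQ}--\eqref{eq:tH}, and \emph{close} if $\bar D_j\le\gamma_0\eps+\eps^2$. Stop the walk after the first block that is close or is not typical, or after which $y$ is deleted. With probability at least $1/2$, every block of the walk is typical. Assume this from now on.

\emph{The near neighbor survives.} Suppose that the walk has run blocks $1,\dots,j$ and none of them is close. Since $\lambda\ge\eps$, we have $\beta=\Omega(\eps)$ in every block. So the last two terms of~\eqref{eq:tH} contribute at least $\beta\eps^2\ell-c_1\eps^5\ell=\Omega(\eps^3\ell)$ per block. Renormalization only increases the weight of $y$. Its weight $\mu_L(y)$ at the end of block $j$, before deletion, therefore satisfies
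\begin{equation}\label{eq:potential}
\ln n\ \ge\ \ln\big(n\mu_L(y)\big)\ \ge\ H_j+\Omega(j\eps^3\ell).
\end{equation}
In particular $H_j\le\ln n$. By~\eqref{eq:tP}, \eqref{eq:params} and Lemma~\ref{lem:steer}, the node $v$ reached after block $j$ has
\[
\ln C(v)\le I^P_j+c_1K\eta\ell\le(1+\rho)H_j+O(\eps\ln n).
\]
Together with~\eqref{eq:potential}, this gives
\[
\ln\frac{C(v)}{\mu_L(y)}\le\ln n+\rho H_j+O(\eps\ln n)\le(1+\rho+O(\eps))\ln n.
\]
The hidden constants here do not depend on $c_0$. For $c_0$ large the right side is at most $\ln S$, so $y$ is not deleted and $v$ is live.

\emph{Some block is close.} Otherwise the walk runs all $K$ blocks. Then~\eqref{eq:potential} and~\eqref{eq:params} give $\ln n\ge\Omega(\eps^{-1}\ln n)$, which is false for small $\eps$.

Let $j$ be the first close block and $v^*$ the node reached. Extend $\lambda_1,\dots,\lambda_j$ by ones to a schedule $\Lambda$. The parent of $v^*$ is live, so $v^*$ belongs to the tree of $\Lambda$.

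\emph{The query probes $v^*$.} We have $H_j\le H_{j-1}+O(\ell)\le(1+O(\eps))\ln n$. By~\eqref{eq:tQ}, \eqref{eq:params} and Lemma~\ref{lem:steer}, the product of the query's ranks of the blocks of $v^*$ is at most $n^{\rho_q+O(\eps)}$. If $\rho_q>0$, this is at most $T$ for $c_0$ large. If $\rho_q=0$, all these ranks equal $1$ by Lemma~\ref{lem:steer}. In both cases Algorithm~\ref{alg:query} reads $\mathsf{addr}(\Lambda,v^*)$.

\emph{The cell holds a correct answer.} The walk and the node sets of the trees are determined by the features and the exponential variables. Fix these. The representative $z$ of $v^*$ has $\E D(x,z)=\bar D_j\le\gamma_0\eps+\eps^2$. By~\eqref{eq:gap} and Markov's inequality, $z$ is a correct answer with probability at least $\eps/(\gamma_0+2\eps)\ge\eps/\gamma$. Independently, with probability at least $1/2$, no other node is hashed to the same cell. So the basic scheme succeeds with probability at least $\eps/(4\gamma)$.
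\end{proof}

\subsection{Constant probes, and nearest neighbors in $k$ rounds}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
We may assume that $n$ is large. For part 1, apply Theorem~\ref{thm:main} with $\rho_q=0$, $1+\rho_u=\gamma^2/(\gamma-1)^2$ and a small constant $\eps$. For part 2, make only one of these $O(1)$ probes, chosen at random, and return its content.

Part 3 uses the multi-way search of~\cite{LPY16}. Choose a constant $\gamma'\in(1,\gamma)$ with $(\gamma'/(\gamma'-1))^2\le(\gamma/(\gamma-1))^2+\delta/3$. Let $r_i=(\gamma/\gamma')^i/(2\gamma)$ for $0\le i\le I$, where $I=O(\log d)$ and $r_I\ge d$. For each $i$, independently build the scheme of part 1 with radius $r_i$, ratio $\gamma'$ and slack $\delta/3$. Repeat it a constant number of times so that its error is at most $1/(3k)$. The total size is as claimed.

To \emph{test} scale $i$ is to run its query algorithm. The test \emph{passes} if the output is within $\gamma'r_i$ of $x$. Let $i^*$ be the least $i$ with $r_i\ge\min_{y\in B}\dist(x,y)$.

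Start with the interval $(i_0,i_1)=(-1,I+1)$, and let $m=\lceil(I+2)^{1/k}\rceil$. In each round, test at most $m-1$ interior scales that cut the interval into parts of length at most $\lceil(i_1-i_0)/m\rceil$. Move $i_1$ to the smallest scale that passes, if there is one. Then move $i_0$ to the largest tested scale below $i_1$, if there is one. After $k$ rounds $i_1=i_0+1$. Return the closest point seen.

No scale is tested twice. So with probability at least $2/3$, in every round the smallest tested scale that is at least $i^*$ passes, whenever it exists. Then $i_0<i^*$ throughout, the final $i_1$ is at most $i^*$, and the output is within $\gamma'r_{i^*}$ of $x$. If $i^*\ge1$, this equals $\gamma r_{i^*-1}$, which is less than $\gamma$ times the nearest distance. If $i^*=0$, it is less than $1$, and the output is $x$ itself.
\end{proof}

\section{Lower bound}

In this section $\dist$ is the Hamming distance.

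\begin{definition}[separable scheme]
A one-round scheme is \emph{separable} if, for each value of the coins, there is a function $F$ such that the output on every query $x$ equals $F(x,j,\sigma)$ for some probed cell $j$ with content $\sigma$. There is no restriction on the table, or on how the algorithm selects $j$ among the probed cells.
\end{definition}

\begin{theorem}[Theorem~\ref{thm:lower-informal}, restated]\label{thm:lower}
Fix $\gamma>1$ and $\rho_q,\rho_u\ge0$ violating~\eqref{eq:curve}. Let $d=\omega(\log n)$ and $w=n^{o(1)}$. There is $r=\Theta(d)$ such that every separable scheme for $\ANN$ with word size $w$, at most $s=n^{1+\rho_u}$ cells and at most $t=n^{\rho_q}$ probes has worst-case success probability $n^{-\Omega(1)}$.
\end{theorem}

For $0<\alpha<1$, an \emph{$\alpha$-noisy copy} of $y$ flips each bit independently with probability $(1-\alpha)/2$. For $A\subseteq\{0,1\}^d$, let $\nu(A)=|A|/2^d$, and let $N_A(y)$ be the probability that such a copy of $y$ lies in $A$. The hypercontractive inequality~\cite[Chapters 9 and 10]{OD14}, applied to the indicator of $A$, states that for uniform $y$ and every $\tau>0$,
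\begin{equation}\label{eq:hyper}
\E\,N_A(y)^{1+\tau}\le\nu(A)^{(1+\tau)/(1+\alpha^2\tau)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The violation of~\eqref{eq:curve} is strict. So we may assume $\rho_u>0$, and choose $\alpha\in(1-1/\gamma,1)$ with
\begin{equation}\label{eq:violate}
\sqrt{\rho_q}+\alpha\sqrt{\rho_u}<\sqrt{1-\alpha^2}.
\end{equation}
Let $r/d$ be a constant strictly between $(1-\alpha)/2$ and $1/(2\gamma)$. Draw the database $y_1,\dots,y_n$ independently and uniformly, and let $x$ be an $\alpha$-noisy copy of $y_i$ for a uniform $i$. By Chernoff bounds, except with probability $n^{-\omega(1)}$, the points are distinct, the promise holds, and $y_i$ is the only correct answer. Fix the coins. It suffices to show that some probed cell proposes $y_i$ with probability only $n^{-\Omega(1)}$.

For each cell, consider the set of queries that probe it. The measures of these sets sum to at most $t$. Since $2^dt/s\ge1$, we can cut them into at most $3s$ pieces $A$, each with $\nu(A)\le t/s$. For a piece $A$ of cell $j$ and a content $\sigma\in\{0,1\}^w$, define
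\[
G_{A,\sigma}(y)=\Pr[x\in A\text{ and }F(x,j,\sigma)=y],
\]
where $x$ is an $\alpha$-noisy copy of $y$. Clearly $G_{A,\sigma}\le N_A$. If $y$ is uniform, then given $x$ it is an $\alpha$-noisy copy of $x$. Hence $\E\,G_{A,\sigma}(y)\le((1+\alpha)/2)^d=n^{-\omega(1)}$. The probability we want is at most
\[
\sum_A\E\max_\sigma\frac1n\sum_{i=1}^nG_{A,\sigma}(y_i).
\]
Let $\theta=n^{-\rho_u-\delta}$ for a small constant $\delta>0$. We split the terms according to whether $N_A(y_i)\le\theta$.

\emph{Terms with $N_A(y_i)\le\theta$.} Fix $A$, and let $X_\sigma$ be the sum of $G_{A,\sigma}(y_i)/\theta$ over these $i$. This is a sum of $n$ independent variables in $[0,1]$, with total mean at most $1$ for large $n$. So $\E e^{X_\sigma}\le e^2$, and
\[
\E\max_\sigma X_\sigma\le\ln\sum_\sigma\E e^{X_\sigma}\le w+2.
\]
These terms contribute at most $3s\theta(w+2)/n=n^{-\delta+o(1)}$.

\emph{Terms with $N_A(y_i)>\theta$.} By~\eqref{eq:hyper}, for any $\tau>0$ these contribute at most
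\begin{equation}\label{eq:large}
\theta^{-\tau}\sum_A\E\,N_A(y)^{1+\tau}\le\theta^{-\tau}\,t\,(t/s)^{\tau(1-\alpha^2)/(1+\alpha^2\tau)}.
\end{equation}
Let $M=(1-\alpha^2)(1+\rho_u-\rho_q)$. Expanding the squares and using~\eqref{eq:violate},
\[
M-\big(\sqrt{\rho_u}+\alpha\sqrt{\rho_q}\big)^2=1-\alpha^2-\big(\sqrt{\rho_q}+\alpha\sqrt{\rho_u}\big)^2>0.
\]
Thus $\sqrt M-\sqrt{\rho_u}>\alpha\sqrt{\rho_q}$. Choose $\tau>0$ with $1+\alpha^2\tau=\sqrt{M/\rho_u}$. The right side of~\eqref{eq:large} is then $n$ to the power
\[
\rho_q+\tau(\rho_u+\delta)-\frac{\tau M}{1+\alpha^2\tau}
=\rho_q-\frac{(\sqrt M-\sqrt{\rho_u})^2}{\alpha^2}+\tau\delta,
\]
which is negative when $\delta$ is small enough.
\end{proof}

\end{document}
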